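\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
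\title{Symmetry breaking and magic numbers for ground states of fermions in the relativistic Hartree--Fock model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the shape of ground states in the relativistic Hartree and Hartree--Fock models of $N$ gravitating fermions in a radial trap. For an increasing trap, semiclassical theory predicts a round star. We prove that, for almost every trap and almost every mass below the Chandrasekhar limit, rotational symmetry is broken for a set of particle numbers of density one. The trap is drawn from a Gaussian measure of arbitrarily small width on radial $C^1$ potentials. The deformation is collective: the non-radial part of the density has Coulomb norm at least $N^{1/3}$, up to logarithms. In the Hartree model only $O(n^{2/3})$ of the first $n$ particle numbers admit a radial ground state. We also show that such magic numbers do occur at any small fixed mean-field coupling, with a unique ground state. The main tool is a comparison of measures. Because gravity is attractive, the law of the self-consistent radial potential is bounded by a multiple of the law of the trap, uniformly in $N$.
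\end{abstract}

\noindent{\bf MSC}: 35J20; 35Q55; 35B06; 81V70

\noindent{\bf Keywords}: Hartree--Fock model; ground state; symmetry breaking; uniqueness; shell structure; Chandrasekhar limit

\section{Introduction}

A cold star made of $N$ identical fermions of mass $m>0$ is commonly modelled by the Hamiltonian
\[
\sum_{i=1}^N\sqrt{-\Delta_i+m^2}-2K\sum_{i<j}|x_i-x_j|^{-1}.
\]
Lieb and Thirring \cite{lt} showed that collapse sets in when $KN^{2/3}$ is of order one. Lieb and Yau \cite{ly} identified the critical value. They also proved that below it the star is described, as $N\to\infty$, by Chandrasekhar's functional, whose minimizer is radial and unique up to translations. In Hartree--Fock theory, ground states were constructed by Lenzmann and Lewin \cite{ll} below the critical mass, and the critical mass was treated by Chen, Guo, Nam and Ou Yang \cite{cgno}.

For a finite-rank operator $\gamma$ on $L^2(\R^3)$ with density $\rho_\gamma$, write
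\[
D(f_1,f_2)=\iint\frac{f_1(x)f_2(y)}{|x-y|}dxdy,\qquad D(f)=D(f,f),\qquad X(\gamma)=\iint\frac{|\gamma(x,y)|^2}{|x-y|}dxdy .
\]
Wu, Zeng and Zhang \cite{wzz} considered the energy
\begin{equation}\label{wzzE}
\Tr\big((\sqrt{-\Delta+m^2}+V)\gamma\big)-KD(\rho_\gamma)
\end{equation}
with a $C^1$ trap $V$. They proved that it has a minimizer among nonzero projections of rank at most $N$ exactly when $K<\mathcal K_\infty^{(N)}$. This threshold is the best constant in the Gagliardo--Nirenberg--Sobolev inequality
\begin{equation}\label{GNS}
\mathcal K_\infty^{(N)}D(\rho_\gamma)\le\|\gamma\|\Tr(\sqrt{-\Delta}\,\gamma),\qquad \gamma\ge0,\quad \operatorname{rank}\gamma\le N .
\end{equation}

Once existence is settled, the next questions are whether the ground state is unique and whether it is radial when $V$ is. In \cite{wzz} uniqueness is obtained for $K$ near $0$, where the minimizer has rank one. Rearrangement is of no help at higher rank, since it destroys orthogonality. Concentration at one point of a multi-well or ring-shaped trap is known at fixed particle number \cite{gs,lwz}, but there the symmetry is broken by the geometry of the trap. For a local nonlinearity, Gontier, Lewin and Nazar \cite{gln} found non-radial fermionic ground states numerically.

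Nuclear physics suggests an answer, which goes back to Jahn and Teller \cite{jt} and Rainwater \cite{ra}. The levels of a radial mean field come in shells of dimension $2\ell+1$. A partly filled shell should deform the system, so that only the rare \emph{magic numbers}, at which a shell is just completed, remain spherical. That a symmetric minimizer must have closed shells is not hard to see; compare Bach, Lieb, Loss and Solovej \cite{blls} for repulsive forces. The difficulty is to prove that closed shells are rare. The shells belong to the self-consistent potential, which changes with $N$. Their mean spacing is of relative size $N^{-2/3}$, which is below the precision to which semiclassical analysis determines that potential. A priori the potential could readjust so that \emph{every} $N$ closes a shell. In this paper we rule this out for almost every trap, and we also prove that magic numbers exist. We are not aware of an earlier proof of either statement for attractive fermions in the mean-field regime.

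We use the scaling of \cite{ly}. Take $K=\kappa h^2$ and the trap $V(hx)$ in \eqref{wzzE}, and rescale lengths by $h$. With
\[
n=h^{-3},\qquad g=\kappa/n,\qquad T=\sqrt{-h^2\Delta+m^2},
\]
we arrive at the case $\beta=0$ of the functional
\[
\cE_V(\gamma)=\Tr\big((T+V)\gamma\big)-gD(\rho_\gamma)+\beta gX(\gamma),\qquad \beta\in\{0,1\}.
\]
We call $\beta=0$ the Hartree model and $\beta=1$ the Hartree--Fock model. Let $\cP_N$ be the set of orthogonal projections of rank $N$ and finite energy. Our problem is
\begin{equation}\label{prob}
\inf\{\cE_V(\gamma):\gamma\in\cP_N\},\qquad 1\le N\le n,\qquad 0<\kappa<\kappa_c:=\liminf_{N\to\infty}N^{2/3}\mathcal K_\infty^{(N)} .
\end{equation}
The number $2\kappa_c\approx2.677$ is Chandrasekhar's constant \cite{ly,cgno}, so every subcritical mass is covered.

\begin{definition}
A minimizer of \eqref{prob} is called a ground state. Let $\bar f$ denote the average of a function $f$ over rotations. The deformation of $\gamma$ is
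\[
\cD(\gamma)=D(\rho_\gamma-\bar\rho_\gamma)^{1/2}.
\]
\end{definition}

Thus $\cD(\gamma)=0$ exactly when the density is radial. A single orbital spread over the star contributes $O(1)$ to $\cD$.

We now explain what ``almost every trap'' means. Fix a radial function $V_0$ with
\[
0\le V_0\in C^1(\R^3),\qquad \nabla V_0\in L^\infty(\R^3),\qquad \lim_{|x|\to\infty}V_0(x)=\infty .
\]
Fix a compactly supported $C^1$ scaling function $\varphi$ and wavelet $\psi$ with $\int\psi=\int s\psi=0$, as in \cite{d2}. Let $(\psi_\iota)$ be the orthonormal basis of $L^2(\R)$ formed by the functions $\varphi(s-i)$ and $2^{j/2}\psi(2^js-i)$, where $i\in\mathbb Z$ and $j\ge0$. Write $j_\iota=j$ and $s_\iota=2^{-j}i$, with $j=0$ for the scaling functions. Fix any $\varepsilon>0$, let $\xi=(\xi_\iota)$ be independent standard Gaussians, and set
\begin{equation}\label{trap}
\begin{gathered}
V_\xi=V_0+\sum_\iota\alpha_\iota\xi_\iota e_\iota,\qquad e_\iota(x)=-\int_{|x|}^\infty r^{-3/2}\psi_\iota(\log r)\,dr,\\
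\alpha_\iota=\varepsilon\,2^{-j_\iota/2}(1+j_\iota)^{-3}\min\{1,e^{2s_\iota}\}.
\end{gathered}
\end{equation}
Put $w_\iota=1+j_\iota+|s_\iota|$ and $\Omega_B=\{\xi:|\xi_\iota|\le Bw_\iota\text{ for all }\iota\}$. This set is compact in the product topology, and a union bound gives $\PP(\Omega_B)\to1$ as $B\to\infty$. On $\Omega_B$ the series and its gradient converge uniformly in $(x,\xi)$, and
\begin{equation}\label{noise}
|\nabla(V_\xi-V_0)(x)|\le CB\varepsilon\min\{|x|^{1/2},|x|^{-3/2}\}\big(1+\big|\log|x|\big|\big).
\end{equation}
So $V_\xi$ is an \emph{exactly radial} $C^1$ trap close to $V_0$. It does not depend on $h$ or $N$.

Our first result says that weakly deformed ground states are rare.

\begin{theorem}\label{th1}
Let $0<\kappa<\kappa_c$ and $B\ge1$. Let $\mathcal N_k(\xi)$ be the number of integers $N\in[1,n]$ for which \eqref{prob} with $V=V_\xi$ has a ground state $\gamma$ with $\cD(\gamma)\le k$. There are $C,h_0>0$ such that, for $h\le h_0$,
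\[
\EE\big[\one_{\Omega_B}\,\mathcal N_k\big]\le C\,k\,n^{2/3}
\]
in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\beta=0$ and $k\ge1$;
\item[\rm(ii)] $\beta=1$ and $k\ge n^{7/24}$.
\end{itemize}
\end{theorem}

The choice $k=\delta n^{1/3}$ shows that all ground states have deformation above $\delta n^{1/3}$, except for a fraction $O(\delta)$ of the particle numbers. Here $n^{1/3}$ is the size of a typical shell. Along the usual limit $N\to\infty$ with $KN^{2/3}$ fixed, we obtain an almost sure statement.

\begin{corollary}\label{cor}
Let $0<\kappa<\kappa_c$. For $\theta\in(0,1)$ consider \eqref{prob} with $V=V_\xi$ and $h=(\theta/N)^{1/3}$, so that $KN^{2/3}=\kappa\theta^{2/3}$. For almost every $(\xi,\theta)$ the following hold.
\begin{itemize}
\item[\rm(i)] As $Z\to\infty$, the number of $N\le Z$ admitting a ground state with radial density is $O(Z^{2/3}\log^2Z)$ if $\beta=0$, and $O(Z^{23/24}\log^2Z)$ if $\beta=1$.
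\item[\rm(ii)] For all $N$ outside a set of density zero, every ground state satisfies $\cD(\gamma)\ge N^{1/3}/\log^3N$. In particular there is a continuum of ground states for these $N$.
\end{itemize}
\end{corollary}

\begin{remark}
Take $V_0=(1+|x|^{4/3})^{3/4}$ and $B\varepsilon$ small. By \eqref{noise}, $V_\xi$ is strictly increasing in $|x|$ for all $\xi\in\Omega_B$. Every minimizer of Chandrasekhar's functional in this trap is then radial, by the Riesz rearrangement inequality. The symmetry breaking above is therefore a quantum effect.
\end{remark}

We next show that magic numbers exist in the Hartree model. For this we let the rank vary, as in \cite{wzz}, and add a chemical potential:
\begin{equation}\label{gc}
\inf\Big\{\cE_V(\gamma)-\mu\Tr\gamma:\ \gamma\in\bigcup_{0\le N\le n}\cP_N\Big\}.
\end{equation}
We write $\lambda_i(H)$ for the $i$-th eigenvalue of $H$, counted with multiplicity.

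\begin{theorem}\label{th2}
Let $\beta=0$ and $V=V_\xi$.
\begin{itemize}
\item[\rm(i)] Let $\mathcal M_\xi$ be the set of $\mu\le\lambda_{\lfloor n\rfloor}(T+V_\xi)$ for which \eqref{gc} has more than one minimizer. For every $B\ge1$ there are $C,h_0>0$ such that
\[
\EE\big[\one_{\Omega_B}|\mathcal M_\xi|\big]\le C\kappa\qquad\text{for all }\kappa\le\kappa_c/2,\ h\le h_0 .
\]
\item[\rm(ii)] For every $\eta\in(0,1)$ there are $\kappa_0,h_0,c>0$ such that, for $\kappa\le\kappa_0$ and $h\le h_0$, the following holds with probability at least $1-\eta$. Every subinterval of $[0,n]$ of length $\eta n$ contains at least $cn^{1/6}$ integers $N$ for which \eqref{prob} has a unique ground state. This ground state commutes with rotations.
\end{itemize}
\end{theorem}

The constant $\kappa_0$ does not depend on $n$. The gravitational potential is thus about $\kappa n^{2/3}$ times the mean shell spacing, far outside the range of perturbation theory for individual levels. At small coupling, most chemical potentials give a round star, while most particle numbers give a deformed one.

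Both theorems rest on one estimate for the radial part of the mean-field potential,
\[
U_{\xi,\gamma}=V_\xi-2g\,\bar\rho_\gamma*|x|^{-1}.
\]
Let $\mathcal C$ be the space of continuous radial $U$ with $U-V_0\to0$ at infinity, equipped with the uniform distance.

\begin{theorem}\label{th3}
Let $\kappa_1<\kappa_c$ and $B\ge1$. There are $C,h_0>0$ with the following property. Let $\kappa\le\kappa_1$ and $h\le h_0$. Consider \eqref{prob} for a fixed $N$, or \eqref{gc} for a fixed $\mu$, with $V=V_\xi$. Then for every Borel set $\cA\subset\mathcal C$,
\[
\PP\big(\xi\in\Omega_B,\ \text{and }U_{\xi,\gamma}\in\cA\text{ for some minimizer }\gamma\big)\le C\,\PP(V_\xi\in\cA),
\]
where the left side is an outer probability.
\end{theorem}

The measure on the right does not depend on $N$. This lets us count shells for one \emph{fixed} potential, where the count is elementary. Changes of variables from an external to a self-consistent potential were used for weakly interacting lattice models by Matos and Schenker \cite{ms}; see also Ducatez \cite{du}. Here the coupling is not small, and the correspondence may be multivalued and discontinuous. What replaces smallness is the sign of gravity, which makes the correspondence expand distances, as in Minty's theory of monotone maps \cite{mi}. We combine this with a Gaussian change of variables in the spirit of Ramer \cite{ram}.

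\begin{remark}
We prove nothing for an individual trap, nor for the optimizers of \eqref{GNS}. Averaging over the system is also the usual way to reach fine level statistics of integrable systems, as in Sarnak's work on flat tori \cite{sa}. Our proof uses fluctuations of $V_\xi$ at all scales and does not cover measures on $C^\infty$ traps. We expect the exponent $2/3$ in Theorem \ref{th1} to be sharp, but our lower bound on the number of magic numbers is only the one in Theorem \ref{th2}.
\end{remark}

\textbf{Structure of the paper.} Theorem \ref{th3} is proved in Section \ref{s2}. Section \ref{s3} estimates the energy gained by deforming an open shell and proves Theorem \ref{th1} and Corollary \ref{cor}. Section \ref{s4} shows that closed shells are usually rigid and proves Theorem \ref{th2}. The Appendix, which does not depend on Sections \ref{s2}--\ref{s4}, contains a pointwise Weyl law and the uniform regularity of ground states.

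Throughout, $h$ is small, $\|\cdot\|_{\cS^q}$ is the Schatten norm, and
\[
\cU_L=\{U:\ \|U-V_0\|_\infty+\|\nabla U\|_\infty\le L\}.
\]
Constants $c,C>0$ may depend on $m,V_0,\varepsilon,B,L$, the wavelets, an energy bound $E$, and an upper bound $\kappa_1<\kappa_c$ for $\kappa$. They do not depend on $h,N,k$ or otherwise on $\kappa$.

\section{Distribution of the mean-field potential}\label{s2}

In this section we prove Theorem \ref{th3}. We first bound the mean field in the basis $(e_\iota)$, and then change variables in finitely many coordinates.

Let $\xi\in\Omega_B$ and let $\gamma$ be a minimizer. A nonzero minimizer of \eqref{gc} is a ground state for its own rank. Hence in both problems Theorem \ref{reg} gives, for $\varrho=\rho_\gamma/n$,
\begin{equation}\label{hol}
\|\varrho\|_1\le1,\qquad \|\varrho\|_{C^{1/10}(\R^3)}\le C .
\end{equation}
Therefore $\bar\Phi=2\kappa\bar\varrho*|x|^{-1}$ satisfies
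\begin{equation}\label{Ubd}
0\le\bar\Phi\le C\kappa,\qquad U_{\xi,\gamma}=V_\xi-\bar\Phi\in\mathcal C\cap\cU_L,
\end{equation}
with $L$ independent of $h,N,\mu$ and $\kappa$.

The functions $e_\iota$ form an orthonormal basis of the radial part of $\dot H^1(\R^3)$ for the scalar product $\int_0^\infty f_1'f_2'\,r^2dr$. Since $-\Delta\bar\Phi=8\pi g\bar\rho_\gamma$, the coefficients of $\bar\Phi$ are
\begin{equation}\label{coef}
c_\iota=2g\int\rho_\gamma e_\iota\,dx .
\end{equation}

\begin{lemma}\label{lcoef}
There is a constant $A$ such that $\sum_\iota w_\iota|c_\iota|/\alpha_\iota\le A$.
\end{lemma}

\begin{proof}
Put $r=e^s$. By Newton's theorem, $c_\iota=\int f\psi_\iota\,ds$ with
\[
f(s)=r^{3/2}\bar\Phi'(r)=-2\kappa r^{-1/2}\int_{|x|<r}\varrho\,dx,\qquad f'(s)=-\tfrac12f(s)-8\pi\kappa r^{5/2}\bar\varrho(r).
\]
By \eqref{hol}, $|f(s)|\le C\min\{e^{5s/2},e^{-s/2}\}$. This bounds the contribution of the scaling functions.

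For the wavelets, write $\psi=\Psi'$, where $\Psi$ has compact support and mean zero. Then $2^{j/2}c_\iota=-\int f'(s)\Psi(2^js-i)\,ds$, and we may subtract from $f'$ its mean over an interval of length $C2^{-j}$ containing the support. These intervals have bounded overlap. Hence, for $t\in\mathbb Z$,
\[
\sum_{j_\iota=j,\ s_\iota\in[t,t+1)}2^{j/2}|c_\iota|\le C\sup_{|a|\le C2^{-j}}\int_{|s-t|\le C}|f'(s+a)-f'(s)|\,ds=:C\omega_{j,t}.
\]
For $t\le0$, \eqref{hol} gives $\omega_{j,t}\le Ce^{5t/2}2^{-j/10}$. For $t\ge0$, the H\"older bound gives $\omega_{j,t}\le Ce^{3t}2^{-j/10}$ and the $L^1$ bound gives $\omega_{j,t}\le Ce^{-t/2}$. We take the geometric mean of the last two bounds with weights $1/14$ and $13/14$. For all $t$ this yields
\[
\omega_{j,t}\le C\min\{1,e^{2t}\}\,e^{-|t|/4}\,2^{-j/140}.
\]
The sum over the wavelets is thus at most $C\sum_{j,t}(1+j+|t|)(1+j)^3e^{-|t|/4}2^{-j/140}$, which is finite.
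\end{proof}

\noindent\textit{Proof of Theorem \ref{th3}.} \textbf{I. Reduction to a compact set.} It suffices to treat closed sets $\cA$. Indeed, open sets follow by increasing unions, and Borel sets follow by outer regularity of the law of $V_\xi$.

Let $\mathcal Z\subset\Omega_B\times L^1(\R^3)$ be the set of pairs $(\xi,\rho_\gamma)$ such that $\gamma$ is a minimizer for $V_\xi$ and $U_{\xi,\gamma}\in\cA$. This set is compact. To see this, let $\xi^i\to\xi$ in $\Omega_B$. The traps converge uniformly, so the corresponding minimizers form a minimizing sequence for $V_\xi$. By Theorem \ref{reg}, a subsequence converges to a minimizer. The densities converge in $L^1$ and are bounded in $L^\infty$, so their potentials converge uniformly.

\textbf{II. Expansion of distances.} Fix a finite set $\Lambda$ of indices, and freeze $\xi_\iota$ for $\iota\notin\Lambda$. To each point of the resulting slice of $\mathcal Z$ attach the vectors
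\[
v=(\alpha_\iota\xi_\iota)_{\iota\in\Lambda},\qquad u=(\alpha_\iota\xi_\iota-c_\iota)_{\iota\in\Lambda}.
\]
They range over compact sets $Z_v,Z_u\subset\R^\Lambda$. Take two points $(\xi,\rho_\gamma)$ and $(\xi',\rho_{\gamma'})$ of the slice. Using each minimizer as a trial state for the other trap and adding, we get
\[
\int(V_\xi-V_{\xi'})(\rho_\gamma-\rho_{\gamma'})\,dx\le0 .
\]
By \eqref{coef}, this says $\sum_{\iota\in\Lambda}(v_\iota-v'_\iota)(c_\iota-c'_\iota)\le0$. Hence $(u-u')\cdot(v-v')\ge|v-v'|^2$, and so
\[
|v-v'|\le|u-u'| .
\]
Thus $v$ is determined by $u$, and $u\mapsto v(u)$ is a $1$-Lipschitz map from $Z_u$ onto $Z_v$.

\textbf{III. Change of variables.} Let $p$ be the Gaussian density of $(\alpha_\iota\xi_\iota)_{\iota\in\Lambda}$. Since $\xi\in\Omega_B$, Lemma \ref{lcoef} gives
\[
\frac{p(v(u))}{p(u)}=\exp\sum_{\iota\in\Lambda}\Big(\frac{c_\iota^2}{2\alpha_\iota^2}-\frac{\xi_\iota c_\iota}{\alpha_\iota}\Big)\le e^{A^2/2+AB}=:C .
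\]
A $1$-Lipschitz map has Jacobian at most one. By the area formula,
\begin{equation}\label{area}
\int_{Z_v}p(v)\,dv\le\int_{Z_u}p(v(u))\,du\le C\int_{Z_u}p(u)\,du .
\end{equation}
For $u\in Z_u$, consider the trap with coefficients $u$ on $\Lambda$ and the frozen coefficients elsewhere. It equals $U_{\xi,\gamma}+\sum_{\iota\notin\Lambda}c_\iota e_\iota$. Its distance from $\cA$ is therefore at most
\[
\delta_\Lambda=A\sup_{\iota\notin\Lambda}\alpha_\iota\|e_\iota\|_\infty .
\]
Integrating \eqref{area} over the frozen variables, we bound the probability in the theorem by $C\,\PP(\operatorname{dist}(V_\xi,\cA)\le\delta_\Lambda)$. Finally $\alpha_\iota\|e_\iota\|_\infty\le C2^{-j_\iota}e^{-|s_\iota|/2}$, so $\delta_\Lambda\to0$ as $\Lambda$ exhausts the indices. Since $\cA$ is closed, the proof is complete. \qed

\section{Symmetry breaking for problem (\ref{prob})}\label{s3}

We now prove Theorem \ref{th1}. We first freeze the radial part of the mean field, and then show that for a frozen potential most particle numbers gain energy by deforming.

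For radial $U\in\cU_L$ define
\[
\cF_U(\sigma)=\Tr\big((T+U)\sigma\big)+\beta gX(\sigma),\qquad
\cG_N(U)=\inf_{\cP_N}\cF_U-\inf_{\cP_N}\big(\cF_U-g\cD^2\big).
\]
Both infima are finite by \eqref{coer}, and $\cG_N$ is continuous for the uniform distance. Since $D(\rho_\sigma)=D(\bar\rho_\sigma)+\cD(\sigma)^2$, we have for $U=U_{\xi,\gamma}$ and every $\sigma$
\begin{equation}\label{freeze}
\cE_{V_\xi}(\sigma)=\cF_U(\sigma)-g\cD(\sigma)^2-gD(\bar\rho_\sigma-\bar\rho_\gamma)+gD(\bar\rho_\gamma).
\end{equation}
The third term is nonpositive and vanishes at $\sigma=\gamma$. So a ground state $\gamma$ also minimizes $\cF_U-g\cD^2$ on $\cP_N$. It follows that
\begin{equation}\label{gain}
g\cD(\gamma)^2\ge\cG_N(U_{\xi,\gamma}).
\end{equation}

Let $H$ be an admissible operator, in the sense of the Appendix, which commutes with rotations. It has an orthonormal eigenbasis $R_a(|x|)Y_{\ell_aM}(x/|x|)$, $|M|\le\ell_a$. The span of these functions for fixed $a$ is called a \emph{shell}. It has dimension $d_a=2\ell_a+1$ and energy $E_a$. We list the basis shell by shell in order of increasing energy, and within a shell in order of increasing $|M|$.

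\begin{lemma}\label{pol}
Let $\sigma$ be the projection onto the first $\nu_a$ basis functions of each shell with $E_a\le E$, where $0\le\nu_a\le d_a$. Then
\[
\cD(\sigma)\ge c\sum_a\min\{\nu_a,d_a-\nu_a\}.
\]
\end{lemma}

\begin{proof}
Take $R$ from Lemma \ref{count}(a), and a smooth compactly supported function $0\le\zeta\le1$ equal to $1$ on $[0,R]$. Put $\phi(x)=\frac12\zeta(|x|)(3x_3^2/|x|^2-1)$. Then $\phi\in H^1(\R^3)$ and $\bar\phi=0$, so
\[
\int\phi\rho_\sigma\,dx=\int\phi(\rho_\sigma-\bar\rho_\sigma)\,dx\le C\cD(\sigma).
\]
The expectation of $\phi$ in $R_aY_{\ell M}$ equals $z_aq_M$, where $z_a=\int\zeta|R_a|^2r^2dr\ge\frac12$ and
\[
q_M=\frac{\ell(\ell+1)-3M^2}{(2\ell-1)(2\ell+3)} .
\]
Shells with $\ell=0$ contribute nothing to either side. For $\ell\ge1$,
\[
\sum_Mq_M=0,\qquad |q_M|\le\frac12,\qquad \sum_Mq_M^2=\frac{\ell(\ell+1)d_a}{5(2\ell-1)(2\ell+3)}\ge\frac{d_a}{20}.
\]
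The sum of the $\nu$ largest numbers $q_M$ is concave in $\nu$ and vanishes at $\nu=0$ and $\nu=d_a$. Its maximum is $\frac12\sum|q_M|\ge\sum q_M^2\ge d_a/20$. So this sum is at least $\min\{\nu,d_a-\nu\}/20$. Adding over the shells proves the lemma.
\end{proof}

\begin{proposition}\label{fixedU}
Let $U\in\cU_L$ be radial, and let $\beta$ and $k$ be as in Theorem \ref{th1}. Then
\[
\#\{N\le n:\ \cG_N(U)\le gk^2\}\le Ckh^{-2}.
\]
\end{proposition}

\begin{proof}
\textbf{Case (a): $\beta=0$.} The projection $\sigma$ onto the first $N$ basis functions of $T+U$ minimizes $\cF_U$. Hence $\cG_N(U)\ge g\cD(\sigma)^2$. By Lemma \ref{pol}, the inequality $\cG_N(U)\le gk^2$ forces $N$ to lie within $Ck$ of an end of the shell containing it. By Lemma \ref{count}(a) and (c), there are at most $Ch^{-2}$ such shells.

\textbf{Case (b): $\beta=1$.} Now $k\ge h^{-7/8}$. Let $k_1=\lceil C_1k\rceil$ with $C_1\ge1$ large, and let $\tau=h^{2/5}$.

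\emph{Step 1. Reference operators.} Cover the eigenvalues $\lambda_N(T+U)$, $N\le n$, by disjoint intervals $I$ of length $\tau$ and midpoint $\mu_I$. Put
\[
\Pi_I=\one(T+U\le\mu_I),\qquad H_I=T+U+2gX_{\Pi_I},
\]
where $X_Q$ is the operator with kernel $Q(x,y)/|x-y|$. By Lemmas \ref{exch} and \ref{count}(b), $H_I$ is admissible and $\|H_I-T-U\|\le Ch^2$. It commutes with rotations. For a given $N$ we use the interval $I$ containing $\lambda_N(T+U)$, so that $|\lambda_N(H_I)-\mu_I|\le\tau$. Call $N$ \emph{regular} if both of the following hold:
\begin{itemize}
\item[(R1)] the indices $N-k_1+1,\dots,N+k_1$ belong to a single shell of $H_I$;
\item[(R2)] $H_I$ has at most $k_1/2$ shells with $\ell=0$ and energy within $2\tau$ of $\mu_I$.
\end{itemize}
By the min--max principle in each angular momentum sector, the shells of $H_I$ correspond to those of $T+U$, with energies shifted by at most $Ch^2$. Each shell of $T+U$ lies within $3\tau$ of a bounded number of points $\mu_I$. By Lemma \ref{count}(c), condition (R1) therefore fails for at most $Ck_1h^{-2}$ values of $N$, and (R2) fails for at most $C/(hk_1)$ intervals. By Lemma \ref{count}(b), these intervals account for at most $C\tau n/(hk_1)$ values of $N$. This is at most $Ckh^{-2}$, since $k\ge h^{-4/5}$. It remains to show that $\cG_N(U)>gk^2$ for every regular $N$.

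\emph{Step 2. A trial state.} Put $\delta_i=\lambda_{N+i}(H_I)-\lambda_{N+1-i}(H_I)$ for $1\le i\le N$. For a small constant $c_0$, let $j$ be the largest $i$ with $\delta_i\le c_0gi$. By (R1), $j\ge k_1$. Lemma \ref{count}(b) gives
\[
2j\le C(\delta_j+\tau)n\le Cc_0j+C\tau n .
\]
For small $c_0$ we get $j\le C\tau n$, and then $\delta_j\le\tau$. So the eigenvalues with index in the block $\{N-j+1,\dots,N+j\}$ lie within $2\tau$ of $\mu_I$.

Let $b_a$ be the number of indices of shell $a$ in this block. Define $\sigma\in\cP_N$ by occupying all basis functions below the block, and the first $\lfloor b_a/2\rfloor$ or $\lceil b_a/2\rceil$ functions of shell $a$ within the block. The roundings can be chosen so that the rank is $N$, because $\sum b_a=2j$. A shell with $b_a=1$ has $\ell=0$ or lies at an end of the block. By (R2), there are at most $k_1/2+2\le j$ of these. All other shells have $\lfloor b_a/2\rfloor\ge b_a/3$. Lemma \ref{pol} now yields
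\begin{equation}\label{trial}
\cD(\sigma)^2\ge c_1j^2,
\end{equation}
with $c_1$ independent of $c_0$ and $C_1$.

Apply Lemma \ref{weyl} to $\sigma$ and to $\Pi_I$, with the same $U$ and $\mu_I$. It gives $\|(\sigma-\Pi_I)(\cdot,x)\|_2^2\le C\tau n$. By Lemma \ref{exch},
\begin{equation}\label{xdiff}
\|X_\sigma-X_{\Pi_I}\|\le b:=C(\tau n)^{1/3}=Ch^{-13/15}.
\end{equation}

\emph{Step 3. The trial state nearly minimizes $\cF_U$.} Let $\sigma_0$ be the projection onto the first $N$ basis functions of $H_I$. Then
\[
\|\sigma-\sigma_0\|_{\cS^1}\le2j,\qquad \Tr H_I(\sigma-\sigma_0)\le j\delta_j\le c_0gj^2 .
\]
Let $\gamma\in\cP_N$, and let $1\ge s_1\ge\dots\ge s_N\ge0$ be the sines of the principal angles between the ranges of $\gamma$ and $\sigma_0$. Then $\|\gamma-\sigma_0\|_{\cS^1}=2\sum s_i$. Apart from zeros, the numbers $s_i^2$ are the eigenvalues of both $\sigma_0(1-\gamma)\sigma_0$ and $(1-\sigma_0)\gamma(1-\sigma_0)$. Hence
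\[
\Tr H_I(\gamma-\sigma_0)\ge\sum_i\delta_is_i^2 .
\]
Using the convexity of $X$, then \eqref{xdiff}, and finally $\delta_i>c_0gi$ for $i>j$, we find
\begin{align*}
\cF_U(\gamma)-\cF_U(\sigma)&\ge\Tr\big((T+U+2gX_\sigma)(\gamma-\sigma)\big)
\ge\Tr H_I(\gamma-\sigma)-2gb\|\gamma-\sigma\|_{\cS^1}\\
&\ge\sum_{i=1}^N\big(\delta_is_i^2-4gbs_i\big)-c_0gj^2-4gbj\\
&\ge-g\big(c_0j^2+8bj+4c_0^{-1}b^2\log n\big).
\end{align*}
Together with \eqref{trial}, this gives
\[
\cG_N(U)\ge g\big((c_1-c_0)j^2-8bj-4c_0^{-1}b^2\log n\big).
\]
Fix $c_0\le c_1/4$. Since $j\ge h^{-7/8}$ and $7/8>13/15$, the right side is at least $c_1gj^2/2$ for small $h$. This exceeds $gk^2$ if $C_1$ is large.
\end{proof}

\noindent\textit{Proof of Theorem \ref{th1}.} Take $L$ as in \eqref{Ubd}, and put $\cA_N=\{U\in\mathcal C\cap\cU_L:\cG_N(U)\le gk^2\}$. By \eqref{gain}, a ground state with $\cD(\gamma)\le k$ has $U_{\xi,\gamma}\in\cA_N$. The set of $\xi\in\Omega_B$ admitting such a ground state is compact, as in Step I of Section \ref{s2}. Theorem \ref{th3} and Proposition \ref{fixedU} give
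\[
\EE\big[\one_{\Omega_B}\mathcal N_k\big]\le C\sum_{N\le n}\PP(V_\xi\in\cA_N)=C\,\EE\,\#\{N\le n:V_\xi\in\cA_N\}\le Ckh^{-2}.
\]
Since $h^{-2}=n^{2/3}$, this is the claim. \qed

\medskip
\noindent\textit{Proof of Corollary \ref{cor}.} Fix $B$ and $\theta_0\in(0,1)$. Let $P_k(N,n)$ be the probability that $\xi\in\Omega_B$ and some ground state has $\cD\le k$. Substitute $n=N/\theta$ and use Theorem \ref{th1}. For large $Z$ we get
\[
\int_{\theta_0}^1\sum_{Z<N\le2Z}P_k(N,N/\theta)\,d\theta\le\int_Z^{2Z/\theta_0}\sum_{N\le n}P_k(N,n)\,\frac{dn}{n}\le CkZ^{2/3}.
\]
Here $k=k(Z)\ge1$ if $\beta=0$, and $k\ge(2Z/\theta_0)^{7/24}$ if $\beta=1$. Apply Markov's inequality and the Borel--Cantelli lemma along $Z=2^i$. For almost every $(\xi,\theta)\in\Omega_B\times(\theta_0,1)$ and all large $i$, at most $kZ^{2/3}\log^2Z$ integers in $(Z,2Z]$ admit a ground state with $\cD\le k$. The smallest allowed $k$ gives (i), and $k=2Z^{1/3}/\log^3Z$ gives (ii). Finally let $B\to\infty$ and $\theta_0\to0$. \qed

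\section{Uniqueness and symmetry at magic numbers}\label{s4}

This section contains the proof of Theorem \ref{th2}. The main step is a stability estimate for the Fermi sea of a fixed radial potential, valid for most Fermi levels.

Call a pair $(U,\mu)\in\mathcal C\times\R$ \emph{rigid} if $\mu$ is not an eigenvalue of $H=T+U$ and
\begin{equation}\label{rigid}
2gD(\rho_Q)\le\Tr\big((H-\mu)Q\big),\qquad Q=\sigma-\one(H<\mu),
\end{equation}
for every $\sigma\in\bigcup_{N\le n}\cP_N$. The rigid pairs form a relatively closed subset of an open set, hence a Borel set.

\begin{proposition}\label{prig}
Let $U\in\mathcal C\cap\cU_L$ and $E>0$. The set of $\mu\in[-E,E]$ for which $(U,\mu)$ is not rigid has measure at most $C\kappa$.
\end{proposition}

The splitting of $Q$ below follows Frank, Lewin, Lieb and Seiringer \cite{flls}, and Step 2 uses Rumin's method \cite{ru}. In Step 3, integration over $\mu$ removes the small denominators, as in Koplienko's trace formula \cite{ko}.

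\begin{proof}
Assume that $\mu$ is not an eigenvalue. Put
\[
P=\one(H\le E+1),\qquad P_-=\one(H<\mu),\qquad P_+=P-P_- .
\]
By Lemma \ref{count}(b),
\begin{equation}\label{Pmass}
\int(1+|x|^{-2})\rho_P\,dx\le Cn .
\end{equation}
Since $Q$ is a difference of projections, $Q^2=(1-P_-)Q(1-P_-)-P_-QP_-$. Thus
\[
\cT:=\Tr\big((H-\mu)Q\big)=\Tr\big(|H-\mu|Q^2\big).
\]
Let $\phi\in C_c^\infty(\R^3)$ be real with $\|\nabla\phi\|_2=1$. We estimate $\Tr(\phi Q)$ using
\[
Q=(Q-PQP)+(P_+QP_++P_-QP_-)+(P_+QP_-+P_-QP_+).
\]

\emph{Step 1. High energies.} Cwikel's theorem \cite{cw} states that the $i$-th singular value of $\phi(-\Delta)^{-1/4}$ is at most $C\|\phi\|_6\,i^{-1/6}$. So the $i$-th singular value of $\phi T^{-1/2}$ is at most $Ch^{-1/2}i^{-1/6}$. On the range of $1-P$ we have $T\le C|H-\mu|$ as forms. Hence $\|T^{1/2}(1-P)Q\|_{\cS^2}^2\le C\cT$, and this operator has rank at most $Cn$. Therefore
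\[
|\Tr\phi(Q-PQP)|\le2\|\phi(1-P)Q\|_{\cS^1}\le C\Big(h^{-1}\sum_{i\le Cn}i^{-1/3}\Big)^{1/2}\cT^{1/2}\le C(n\cT)^{1/2}.
\]

\emph{Step 2. Diagonal blocks.} Their contribution is at most $\int|\phi|\rho_\Gamma$, where
\[
\Gamma=P_+QP_+-P_-QP_-=PQ^2P,\qquad 0\le\Gamma\le1 .
\]
For $e>0$ let $\Pi_e=P\one(|H-\mu|\le e)$, and put
\[
\Theta_1(\mu)=\sup_{e>0}\frac1{ne}\int(1+|x|^{-2})\rho_{\Pi_e}\,dx .
\]
By \eqref{Pmass} and the Hardy--Littlewood maximal inequality for measures, $|\{\Theta_1>t\}|\le C/t$.

We have the pointwise bound $\rho_\Gamma\le2\rho_{\Pi_e}+2\rho_{(1-\Pi_e)\Gamma(1-\Pi_e)}$. For $t>0$, integrate it over $0<e<t|\phi(x)|$ and then over $x$:
\[
t\int|\phi|\rho_\Gamma\,dx\le2\int_0^\infty\int_{\{t|\phi|>e\}}\rho_{\Pi_e}\,dx\,de+2\cT .
\]
The Sobolev trace inequality on spheres gives $\int_{\mathbb S^2}|\phi(r\omega)|^4d\omega\le Cr^{-2}$. Since $\rho_{\Pi_e}$ is radial, the inner integral is at most $C\Theta_1ne\min\{1,(t/e)^4\}$. The right side is then at most $C\Theta_1nt^2+2\cT$. Optimizing in $t$ gives
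\[
\int|\phi|\rho_\Gamma\,dx\le C(\Theta_1n\cT)^{1/2}.
\]

\emph{Step 3. Off-diagonal blocks.} Let $P_a$ be the projections onto the shells with $E_a\le E+1$. Their radial functions $R_a$ can be taken real. We claim that there are numbers $c_{ab}=c_{ba}$, independent of $\phi$ and $\mu$, such that
\begin{equation}\label{cab}
\|P_a\phi P_b\|_{\cS^2}^2\le c_{ab},\qquad \sum_{a,b}c_{ab}\le Cn .
\end{equation}
Expand $\phi=\sum_{J,M}\phi_{JM}(r)Y_{JM}$. The addition theorem gives
\[
\|P_a\phi P_b\|_{\cS^2}^2=\frac{d_ad_b}{4\pi}\sum_{J,M}I_J\Big|\int R_aR_b\phi_{JM}\,r^2dr\Big|^2 .
\]
Here $I_J$ is the mean over $[-1,1]$ of the product of the Legendre polynomials of degrees $\ell_a,\ell_b,J$. It vanishes unless these degrees satisfy the triangle inequalities and have an even sum $2s$. In that case Adams' formula \cite{ad} reads
\[
I_J=\frac{A_{s-\ell_a}A_{s-\ell_b}A_{s-J}}{(2s+1)A_s},\qquad A_i=4^{-i}\binom{2i}{i}\asymp(1+i)^{-1/2}.
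\]
Suppose $q=\ell_b-\ell_a\ge0$. Then $J\ge q$, $s-\ell_a\ge q$, $s\ge\ell_b$, and $(s-\ell_b)+(s-J)=\ell_a$. Hence
\[
d_ad_bI_J\le C(d_ad_b)^{1/2}(1+q)^{-1/2}\le Cd_b(1+q)^{-1/2}.
\]
Let $K_J$ be the inverse of $-\Delta$ in the sector of angular momentum $J$, acting in $L^2(r^2dr)$. Its kernel is $(2J+1)^{-1}\min\{r,r'\}^J/\max\{r,r'\}^{J+1}$, and $K_J\le K_q$ as forms for $J\ge q$. By Cauchy--Schwarz and $\|\nabla\phi\|_2=1$, the first bound in \eqref{cab} holds with
\[
c_{ab}=Cd_b(1+q)^{-1/2}\langle R_aR_b,K_qR_aR_b\rangle .
\]
For fixed $b$ and $q$, the functions $R_a$ with $\ell_a=\ell_b-q$ are orthonormal. So the sum of these scalar products over $a$ is at most
\[
\Tr(R_bK_qR_b)=\frac1{2q+1}\int R_b^2\,r\,dr .
\]
Summing over $b$ and $q$, we obtain $\sum c_{ab}\le C\sum_q(1+q)^{-3/2}\int|x|^{-1}\rho_P\le Cn$. This proves \eqref{cab}.

Now put
\[
\Theta_2(\mu)=\frac1n\sum_{E_a<\mu<E_b}\frac{c_{ab}}{E_b-E_a}.
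\]
Then $\int\Theta_2\,d\mu\le C$ by \eqref{cab}. Also $\sum_{E_a<\mu<E_b}(E_b-E_a)\|P_bQP_a\|_{\cS^2}^2\le\cT$. Cauchy--Schwarz gives
\[
|\Tr(\phi P_+QP_-)|\le(\Theta_2n\cT)^{1/2}.
\]

\emph{Step 4. Conclusion.} Since $D(\rho_Q)=4\pi\sup_\phi|\Tr(\phi Q)|^2$, the three steps yield
\[
2gD(\rho_Q)\le C\kappa\big(1+\Theta_1(\mu)+\Theta_2(\mu)\big)\cT .
\]
The factor in front of $\cT$ exceeds one only on a subset of $[-E,E]$ of measure at most $C\kappa$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{th2}.} \textbf{(i). Uniqueness for most chemical potentials.} Let $\xi\in\Omega_B$ and write $\mu_\xi=\lambda_{\lfloor n\rfloor}(T+V_\xi)$. By Lemma \ref{count}(a) and \eqref{coer}, we can choose $E$ such that $\mu_\xi\le E$, and such that $0$ is the only minimizer of \eqref{gc} for $\mu\le-E$. By \eqref{Ubd}, there is $C_2$ with $V_\xi-C_2\kappa\le U_{\xi,\gamma}\le V_\xi$ for all minimizers $\gamma$.

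Let $\mu<\mu_\xi-C_2\kappa$, let $\gamma$ be a minimizer, and put $U=U_{\xi,\gamma}$ and $H=T+U$. Suppose that $(U,\mu)$ is rigid. The projection $\gamma_0=\one(H<\mu)$ has rank at most $n$ and radial density. By \eqref{freeze}, $\gamma$ minimizes $\Tr((H-\mu)\sigma)-g\cD(\sigma)^2$ among projections of rank at most $n$. Comparing with $\gamma_0$, we get for $Q=\gamma-\gamma_0$
\[
\Tr\big(|H-\mu|Q^2\big)\le g\cD(\gamma)^2\le gD(\rho_Q)\le\tfrac12\Tr\big(|H-\mu|Q^2\big).
\]
Hence $\gamma=\gamma_0$. For any other competitor $\sigma=\gamma+Q'$, the excess energy in \eqref{gc} is then
\[
\Tr\big((H-\mu)Q'\big)-gD(\rho_{Q'})\ge\tfrac12\Tr\big(|H-\mu|Q'^2\big)>0 .
\]
So the minimizer is unique.

Let $\cA_\mu$ be the set of $U\in\mathcal C\cap\cU_L$ for which $(U,\mu)$ is not rigid. The set of $(\xi,\mu)\in\Omega_B\times\R$ with two minimizers is a countable union of compact sets, hence measurable. Theorem \ref{th3}, Fubini's theorem and Proposition \ref{prig} give
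\[
\EE\big[\one_{\Omega_B}|\mathcal M_\xi|\big]\le C_2\kappa+C\int_{-E}^E\PP(V_\xi\in\cA_\mu)\,d\mu\le C\kappa .
\]

\textbf{(ii). Magic numbers.} Choose $B$ with $\PP(\Omega_B)\ge1-\eta/2$. By (i), with probability at least $1-\eta$ we have $\xi\in\Omega_B$ and $|\mathcal M_\xi|\le C\kappa/\eta$. Fix such a $\xi$. In the given interval choose integers $1\le a<b\le n$ with $b-a\ge\eta n/2$. By Lemma \ref{count}(b), $\lambda_b(T+V_\xi)-\lambda_a(T+V_\xi)\ge c\eta$. For small $\kappa_0$, the set
\[
\Sigma=\big(\lambda_a(T+V_\xi),\,\lambda_b(T+V_\xi)-C_2\kappa\big)\setminus\mathcal M_\xi
\]
therefore has measure at least $c\eta/2$.

For $\mu\in\Sigma$ the minimizer $\gamma$ of \eqref{gc} is unique. So it commutes with rotations, and it is the unique ground state for $N=\Tr\gamma$. Since $\cD(\gamma)=0$, \eqref{freeze} shows that $\gamma$ minimizes $\Tr((H-\mu)\sigma)$, where $H=T+U_{\xi,\gamma}$. We have $\lambda_a(H)<\mu<\lambda_b(H)$. Hence $a\le N<b$ and $\mu\in[\lambda_N(H),\lambda_{N+1}(H)]$. This interval is determined by $N$, and its length is at most $Ch^{1/2}$ by Lemma \ref{count}(d). Thus at least $ch^{-1/2}=cn^{1/6}$ different values of $N$ occur. \qed

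\section{Appendix}

Here we prove the semiclassical estimates used above. Quantitative local Weyl laws for nonrelativistic operators with rough potentials were obtained by C\'ardenas and Lafleche \cite{cl}. We need a pointwise version for $T$ that allows an exchange term, and a non-optimal rate is enough. The main result of the Appendix is the following.

\begin{theorem}\label{reg}
Let $V\in\cU_L$ and $\kappa\le\kappa_1<\kappa_c$. Every minimizing sequence for \eqref{prob} has a subsequence converging in $\cS^1$ to a ground state. Every ground state satisfies $\|\rho_\gamma/n\|_{C^{1/10}(\R^3)}\le C$.
\end{theorem}

We prepare the proof with three lemmas. Recall that $X_Q$ has kernel $Q(x,y)/|x-y|$.

\begin{lemma}\label{exch}
Let $Q=Q^*$ have finite rank, with $\|Q\|\le1$ and $\|Q(\cdot,x)\|_2^2\le S$ for almost every $x$. Then $\|X_Q\|\le CS^{1/3}$. If $Q$ is a projection, then also $\|X_Q\|_{L^2\to L^\infty}\le CS^{5/6}$.
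\end{lemma}

\begin{proof}
Let $\|u\|_2=1$, $u_p=e^{-ip\cdot x}u$ and $f(p)=\langle u_p,Qu_p\rangle$. Then
\[
\langle u,X_Qu\rangle=\frac1{2\pi^2}\int\frac{f(p)}{|p|^2}\,dp .
\]
We have $|f|\le1$, and $\int f^2\le\int\|Qu_p\|_2^2\,dp\le(2\pi)^3S$ by Plancherel's theorem. Splitting at $|p|=S^{1/3}$ gives the first bound. For a projection, $|Q(x,y)|\le S$. Splitting at $|x-y|=S^{-1/3}$ gives $\int|Q(x,y)|^2|x-y|^{-2}dy\le CS^{5/3}$, which is the second bound.
\end{proof}

We call $H=T+U+Y$ \emph{admissible} if $U\in\cU_L$, $Y=Y^*$ and
\[
\|Y\|+h^{3/2}\|Y\|_{L^2\to L^\infty}\le Lh .
\]
Such an operator has compact resolvent.

\begin{lemma}\label{weyl}
Let $H$ be admissible, $|\mu|\le E$ and $h^{2/5}\le\tau\le1$. Let $\gamma$ be a projection commuting with $H$, such that $H\le\mu+\tau$ on its range and $H\ge\mu-\tau$ on its kernel. For $x\in\R^3$ let $\Pi_x$ be the Fourier multiplier $\one(T+U(x)\le\mu)$. Then for almost every $x$,
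\[
\|\gamma(\cdot,x)-\Pi_x(\cdot,x)\|_2^2\le C\tau n .
\]
\end{lemma}

\begin{proof}
Dilate by $h^{-1}$. Then $T=\sqrt{-\Delta+m^2}$, the potential $U$ is $Lh$-Lipschitz, and $Y$ has norm at most $Lh$ from $L^2$ to $L^q$ for $2\le q\le\infty$. In these variables we must prove the bound $C\tau$.

Fix $x$ and put $\omega(p)=\sqrt{p^2+m^2}+U(x)-\mu$, so that $\omega\ge|p|-C$. Let $0\le\chi\le1$ be smooth, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Put $\chi_\pm=\chi(\pm\omega/\tau)$, and regard functions of $\omega$ as Fourier multipliers. Define
\[
f_t^\pm=e^{-t|\omega|}\chi_\pm\delta_x,\qquad t>0 .
\]
Plancherel's theorem gives
\[
\|f_t^\pm\|_2\le C(1+t^{-3/2})e^{-2\tau t},\qquad \big\||\cdot-x|f_t^\pm\big\|_2\le C(t+\tau^{-1}+t^{-1/2})e^{-2\tau t}.
\]
For $f_t^-$ the negative powers of $t$ are absent, because $\chi_-$ has bounded support. We also use $\|f\|_{4/3}\le C\|f\|_2^{1/4}\||\cdot-x|f\|_2^{3/4}$, which follows from H\"older's inequality inside and outside a ball. Altogether,
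\begin{equation}\label{ft}
\big\||\cdot-x|f_t^\pm\big\|_2+\|f_t^+\|_{4/3}+\|f_t^-\|_2\le C(t+\tau^{-1})(1+t^{-3/4})e^{-2\tau t}.
\end{equation}

Let $u^+$ be a unit vector in the range of $\gamma$, and $u^-$ a unit vector in its kernel. Put $u_t^\pm=e^{\pm t(H-\mu)}u^\pm$. Then $\|u_t^\pm\|_2\le e^{\tau t}$ and
\[
\frac d{dt}\langle f_t^\pm,u_t^\pm\rangle=\pm\big\langle(U-U(x)+Y)f_t^\pm,u_t^\pm\big\rangle .
\]
We integrate from $t$ to $\infty$ and use \eqref{ft}. In the term with $Y$ and the plus sign we use the $L^2\to L^4$ bound. The result is
\[
|\langle f_t^\pm,u_t^\pm\rangle|\le Ch\tau^{-2}\le C\tau^{1/2}\qquad\text{for all }t>0 .
\]
The range of $\gamma$ is finite dimensional. So along a sequence $t\to0$, we have $(e^{-tT}u_t^+)(x)\to u^+(x)$ for almost every $x$, simultaneously for all $u^+$. In the limit we obtain
\[
\|\gamma(\cdot,x)-\gamma(1-\chi_+)\delta_x\|_2\le C\tau^{1/2},\qquad \|(1-\gamma)\chi_-\delta_x\|_2\le C\tau^{1/2}.
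\]
Finally, the set $\{|\omega|\le3\tau\}$ has volume at most $C\tau$. Hence $(1-\chi_+)\delta_x$, $\chi_-\delta_x$ and $\Pi_x\delta_x$ differ by at most $C\tau^{1/2}$ in $L^2$.
\end{proof}

\begin{lemma}\label{count}
Let $H=T+U+Y$ be admissible and $E>0$.
\begin{itemize}
\item[\rm(a)] We have $\lambda_i(H)\le C$ for $i\le3n$. There is a constant $R$ such that every unit vector with $\langle u,Hu\rangle\le E$ satisfies $\int_{|x|\le R}|u|^2\ge\frac12$.
\item[\rm(b)] The rank and the density of $\one(H\le E)$ are at most $Cn$. For $|\mu|\le E$ and $h^{2/5}\le\tau\le1$, at most $C\tau n$ eigenvalues lie in $[\mu-\tau,\mu+\tau]$.
\item[\rm(c)] If $Y=0$ and $U$ is radial, at most $Ch^{-2}$ shells have energy below $E$. At most $Ch^{-1}$ of them have $\ell=0$.
\item[\rm(d)] If $Y=0$, consecutive eigenvalues differ by at most $Ch^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For the first claim, use the Dirichlet eigenfunctions of the unit cube as trial functions. The second follows from $V_0\to\infty$.

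(b) Lemma \ref{weyl} bounds the density of $\one(H\le E)$ by $Cn$. Applied to $\one(H<\mu-\tau)$ and to $\one(H\le\mu+\tau)$, it bounds the density of their difference by $C\tau n$. The rank bounds follow by integrating over the ball in (a).

(c) Let $\phi_{q,p}$ be the Gaussian coherent states of width $h^{1/2}$. For a unit vector $u$, consider the probability measure $d\nu=(2\pi h)^{-3}|\langle\phi_{q,p},u\rangle|^2dqdp$. Since $U$ and $\sqrt{p^2+m^2}$ are Lipschitz,
\[
\int\big(\sqrt{p^2+m^2}+U(q)\big)d\nu\le\langle u,Hu\rangle+Ch^{1/2}.
\]
If $\langle u,Hu\rangle\le E$, half of the mass of $\nu$ thus lies in a fixed ball. It follows that
\[
c\le\int e^{-p^2-q^2}d\nu=\big\langle u,(1+2h)^{-\mathsf N-3}u\big\rangle,\qquad \mathsf N=\frac{-h^2\Delta+|x|^2}{2h}-\frac32 .
\]
So for large $C$ the projection $\one(\mathsf N\le C/h)$ is injective on the range of $\one(H\le E)$. It also commutes with rotations. The oscillator level $\mathsf N=i$ consists of one shell for each $\ell=i,i-2,\dots$ Counting these shells gives both bounds.

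(d) For $\mu\ge m+\min U$, choose $(q,p)$ with $\sqrt{p^2+m^2}+U(q)=\mu$. Then $\|(H-\mu)\phi_{q,p}\|_2\le Ch^{1/2}$, so $\mu$ is within $Ch^{1/2}$ of the spectrum.
\end{proof}

\noindent\textit{Proof of Theorem \ref{reg}.} \textbf{I. Existence.} By \eqref{GNS} and the definition of $\kappa_c$, for small $h$ we have
\begin{equation}\label{coer}
gD(\rho_\gamma)\le(1-c)\Tr(T\gamma)\qquad\text{for all }\gamma\in\cP_N,\ N\le n .
\end{equation}
The orbitals of a minimizing sequence are therefore bounded in the form domain of $T+V_0$. This space embeds compactly in $L^2\cap L^{12/5}$, where $D$ and $X$ are continuous functions of the orbitals. This proves the first claim.

Let $\gamma$ be a ground state and $\varrho=\rho_\gamma/n$. Since $X(\sigma)\le D(\rho_\sigma)$, Lemma \ref{count}(a) gives $\cE_V(\gamma)\le Cn$. By \eqref{coer}, $\Tr(T\gamma)\le Cn$. The inequality $\Tr(\sqrt{-\Delta}\,\gamma)\ge c\int\rho_\gamma^{4/3}$ of Daubechies \cite{d1} then yields $\|\varrho\|_{4/3}\le C$.

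\textbf{II. The mean-field operator.} Put
\[
\Phi=2\kappa\varrho*|x|^{-1},\qquad Y=2\beta gX_\gamma,\qquad H=T+V-\Phi+Y,\qquad A=1+\|\Phi\|_\infty .
\]
The number $A$ is finite by Kato's inequality $|x|^{-1}\le\frac\pi2\sqrt{-\Delta}$. We have $0\le Y\le\Phi$, and $H$ commutes with $\gamma$ by the Euler--Lagrange equation. Let $\mu$ be the lowest eigenvalue of $H$ on the kernel of $\gamma$, with unit eigenfunction $v$. Then $\mu\le\lambda_{N+1}(H)\le\lambda_{N+1}(T+V)\le C$, and so $\langle v,Tv\rangle\le CA$.

Let $u$ be an occupied unit eigenfunction with eigenvalue $e$. Replacing $u$ by $v$ cannot lower the energy. With Kato's inequality this gives
\begin{equation}\label{aufbau}
e\le\mu+2gD(|u|^2,|v|^2)\le\mu+Ch^2A .
\end{equation}
In particular $\|H\gamma\|\le CA$.

\textbf{III. Boundedness.} Let $S=\|\varrho\|_\infty$. Dilate by $h^{-1}$ as in Lemma \ref{weyl}, so that the density becomes $\rho(x)=\varrho(hx)$. Let $W\ge1$ be the dilate of $V+L+1$. For $a\ge1$, let $G_a\ge0$ be the convolution kernel of $(\sqrt{-\Delta+m^2}+a)^{-1}$. We use the standard facts
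\begin{equation}\label{green}
G_1\in L^{4/3},\qquad \|G_1(\cdot+y)-G_1\|_1\le C|y|^{1/2},\qquad \int(1+|y|^2)G_a(y)\,dy\le C/a .
\end{equation}
The first two follow by subordination to the heat semigroup. The third follows by differentiating the symbol at $p=0$.

Let $u$ be a unit vector in the range of $\gamma$. Then $|u|\le\sqrt\rho$, and $\sqrt\rho$ is the pointwise supremum of $|u|$ over all such $u$. Since $|\gamma(x,y)|^2\le\rho(x)\rho(y)$, we have $|Yu|\le\Phi\sqrt\rho$. Hence the function $F=(T+W)u=Hu+(L+1+\Phi)u-Yu$ satisfies
\[
\|F\|_2\le CA,\qquad |F|\le CA\sqrt\rho .
\]
By the Trotter product formula, $|u|\le G_1*|F|$. Thus $\sqrt\rho\le CA\,G_1*\sqrt\rho$, and two applications of Young's inequality show that $S<\infty$. Next,
\[
\|u\|_\infty\le C\|F\|_4\le CAS^{1/4},\qquad\text{so}\qquad S\le CA^4 .
\]
On the other hand, splitting the Newton kernel at radius $S^{-4/9}$ and using $\|\varrho\|_{4/3}\le C$ gives $A\le C(1+S^{1/9})$. Therefore $A\le C$ and $S\le C$.

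\textbf{IV. H\"older continuity.} We stay in the dilated variables. For every $a\ge1$,
\[
u=G_a*\big(F+(a-W)u\big).
\]
Evaluate this at $x$ with $a=W(x)$. Since $W$ is Lipschitz and $u,F$ are bounded, \eqref{green} gives $W(x)|u(x)|\le C$. Taking now $a=1$, we see from \eqref{green} that $u$ is bounded in $C^{1/2}$. The same then holds for $\sqrt\rho$. In the original variables this says
\begin{equation}\label{micro}
|\varrho(x)-\varrho(y)|\le C\big(|x-y|/h\big)^{1/2}.
\end{equation}

Since $\varrho$ is bounded in $L^1\cap L^\infty$, the function $\Phi$ is uniformly Lipschitz. By Lemma \ref{exch}, $H$ is then admissible with $U=V-\Phi$ and a larger $L$. By \eqref{aufbau}, Lemma \ref{weyl} applies with $\tau=h^{2/5}$. It gives
\[
\Big|\varrho-\frac1{6\pi^2}\big((\mu-U)_+^2-m^2\big)_+^{3/2}\Big|\le Ch^{1/5}.
\]
The explicit function here is uniformly Lipschitz, so $|\varrho(x)-\varrho(y)|\le C(|x-y|+h^{1/5})$. We use this bound when $h^2\le|x-y|\le1$, and \eqref{micro} when $|x-y|\le h^2$. In both cases $|\varrho(x)-\varrho(y)|\le C|x-y|^{1/10}$. \qed

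\end{document}
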